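\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\df}{\operatorname{def}}

\title[Square-root stability of finite-order independence]{Square-root stability of finite-order independence: optimal bounds, amalgamation, and small projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B$ be finite-dimensional subalgebras of a $\mathrm{II}_1$ factor whose centered alternating moments through order $n$ have size at most $\varepsilon$. Davis proved that conjugating $A$ by a unitary at distance $O(\varepsilon^{1/(2n^2+2n+1)})$ from $1$ makes these moments vanish, and he left open whether this exponent is optimal. We show that the optimal exponent is $1/2$, for every $n$ and for all nonscalar algebras with prescribed faithful traces. If the dimensions are bounded and the minimal projections have trace at least $\delta$, our bound is $C\delta^{-n}\varepsilon^{1/2}$ in operator norm. It extends to any finite number of subalgebras, to amalgamation over a common subalgebra, and to all sufficiently large matrix algebras.

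In the $L^2$-norm, and without amalgamation, we also remove the lower bound on the traces. The exponent obtained is $1/(4n+2)$, and no exponent above $1/(n+1)$ is possible.
\end{abstract}
\maketitle

\section{Introduction}

We determine how far nearly independent finite-dimensional subalgebras of a factor must be moved to become exactly independent through a given order. At every order, the answer is the square root of the error (Theorems~\ref{intro:main} and~\ref{intro:lower}).

Subalgebras $A,B$ of a tracial von Neumann algebra $(M,\tau)$ are \emph{$n$-independent}, in the sense of Popa~\cite{popa}, if $\tau(a_1b_1\cdots a_rb_r)=0$ whenever $1\le r\le n$ and $a_j\in A$, $b_j\in B$ have trace zero. Let $\varepsilon_n(A,B)$ be the supremum of the absolute values of these moments over contractions. Suppose that $M$ is a $\mathrm{II}_1$ factor, that $A,B$ have bounded dimension, and that the traces of their minimal projections are bounded below. When $\varepsilon_n(A,B)$ is small, Davis~\cite[Theorem~3.1]{davis} found a unitary $u$ such that $uAu^*$ and $B$ are $n$-independent and
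\begin{equation}\label{eq:davis}
\norm{u-1}_\infty\le C\varepsilon_n(A,B)^{1/(2n^2+2n+1)}.
\end{equation}
This estimate underlies his lifting theorem for hyperfinite subalgebras of ultraproducts. The optimality of its exponent was left open there.

\subsection*{The perturbation theorem}
We work in a wider setting. Let $\mathbf A=(A_1,\dots,A_k)$ be subalgebras of $M$ containing a common subalgebra $D$, and put $A_a^\circ=A_a\cap\ker E_D$. For $L\ge2$, define the \emph{defect}
\[
\df_L(\mathbf A;D):=\sup\left\{\abs{\tau(x_1\cdots x_\ell)}:
\begin{array}{l}
2\le\ell\le L,\quad x_j\in A_{a_j}^\circ,\quad\norm{x_j}_\infty\le1,\\
a_1\ne a_2,\ \dots,\ a_{\ell-1}\ne a_\ell,\ a_\ell\ne a_1
\end{array}\right\}.
\]
If it vanishes, we say that the algebras are \emph{free over $D$ through length $L$}. By Lemma~\ref{lem:words}, this means that the identities defining freeness with amalgamation hold for words with at most $L$ letters. We omit $D$ when $D=\C1$. Thus $\df_{2n}(A,B)=\varepsilon_n(A,B)$, while $\df_2(A,B;D)=0$ says that $A$ and $B$ form a commuting square over $D$.

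\begin{introthm}[Theorem~\ref{thm:main}]\label{intro:main}
Given $k,L\ge2$ and $d\ge1$, there are $c,C>0$, and for each $\delta>0$ an integer $N_0$, such that the following holds. Let $M$ be a $\mathrm{II}_1$ factor, or $M_N(\C)$ with $N\ge N_0$. Let $A_1,\dots,A_k\subseteq M$ be subalgebras of dimension at most $d$ that contain $D$ and whose minimal projections have trace at least $\delta$. If $\varepsilon:=\df_L(\mathbf A;D)\le c\delta^L$, then there are unitaries $u_a\in D'\cap M$, with $u_k=1$, such that the algebras $u_aA_au_a^*$ are free over $D$ through length $L$ and
\[
\max_a\norm{u_a-1}_\infty\le C\delta^{-L/2}\varepsilon^{1/2}.
\]
\end{introthm}

In particular, the right side of \eqref{eq:davis} can be replaced by $C\delta^{-n}\varepsilon_n(A,B)^{1/2}$. The case $k=L=2$ gives square-root stability of commuting squares.

The earlier corrections of Houdayer and Ioana~\cite[Section~5]{hi}, Patchell and Shiner~\cite[Theorem~2.5]{ps}, and Davis~\cite[Theorem~2.7]{davis} hold in every tracial von Neumann algebra. However, they need linearly independent gradients, which are obtained from moments of twice the length. The amalgamated corrections in \cite[Section~9]{davis} also need longer moments. Without such a hypothesis, qualitative results at order one are due to Chifan, Ioana, and Kunnawalkam Elayavalli~\cite[Lemma~3.1]{cike} for $\C^2$ and $\C^3$, and to Ma, Wu, and Ye~\cite[Section~3]{mwy} for all finite-dimensional algebras. For matrices, \cite[Corollary~8.3]{davis} gives no rate, and its threshold $N_0$ depends on the desired size of the correction.

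\subsection*{Small projections}
In the $L^2$-norm, the hypothesis on minimal projections can be dropped.

\begin{introthm}[Theorem~\ref{thm:small}]\label{intro:small}
Given $k,L\ge2$ and $d\ge1$, there are $\varepsilon_0,C>0$ such that the following holds. Let $A_1,\dots,A_k$ be subalgebras of dimension at most $d$ of a $\mathrm{II}_1$ factor $M$, with $\varepsilon:=\df_L(\mathbf A)\le\varepsilon_0$. Then there are unitaries $u_a\in M$, with $u_k=1$, such that the algebras $u_aA_au_a^*$ are free through length $L$ and
\[
\max_a\norm{u_a-1}_2\le C\varepsilon^{1/(2L+2)}.
\]
\end{introthm}

The closest results are \cite[Theorem~3.14 and Corollary~4.20]{davis}. They concern two abelian algebras and give no rate, and beyond order one they allow the traces of the projections to change.

\subsection*{Optimality}
Call a unitary $u$ an \emph{$n$-correction} of $(A,B)$ if $uAu^*$ and $B$ are $n$-independent.

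\begin{introthm}[Propositions~\ref{prop:half}--\ref{prop:uniform}]\label{intro:lower}
Fix $n\ge1$ and a $\mathrm{II}_1$ factor $M$. In each case below, $M$ contains pairs $(A,B)$ of the stated kind, with $\varepsilon=\varepsilon_n(A,B)$ positive and arbitrarily small, all of whose $n$-corrections satisfy the stated bound.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The algebras are trace-preserving copies of any two given nonscalar finite-dimensional tracial von Neumann algebras $P,Q$, and $\norm{u-1}_2\ge c\,\varepsilon^{1/2}$, where $c=c(n,P,Q)>0$.
\item The order is $n=1$, the algebras are generated by projections of a given trace $\delta\in(0,1/2]$, and $\norm{u-1}_\infty\ge\frac13\delta^{-1}\varepsilon^{1/2}$.
\item The algebras are two-dimensional, and $\norm{u-1}_2\ge c_n\varepsilon^{1/(n+1)}$, where $c_n>0$.
\end{enumerate}
\end{introthm}

So the power of $\varepsilon$ in Theorem~\ref{intro:main} is optimal at every length, and the power of $\delta$ is optimal for $L=2$. For two algebras and $L=2n$, the best exponent in Theorem~\ref{intro:small} lies between $1/(4n+2)$ and $1/(n+1)$. We have not determined its exact value, nor the best power of $\delta$ for $L>2$. The bound on the dimensions cannot be omitted from Theorem~\ref{intro:small} (Proposition~\ref{prop:dimension}).

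\subsection*{The method}
Conjugation by a free unitary near $1$ goes back to Voiculescu's liberation process~\cite{liberation}. Davis~\cite[Section~3.1]{davis} and, at order one, Ma, Wu, and Ye~\cite[Lemma~3.3]{mwy} showed that it preserves finite-order independence and makes the gradients linearly independent. The exponent in \eqref{eq:davis} is the cost of inverting their Gram matrix afterwards.

We invert no Gram matrix. The second derivative of a moment cuts a cyclic word into two arcs. A word of length at most $L$ has two halves, and the inner products of such halves are already controlled by the defect. Dual bases for the halves give an explicit element $T$, linear in free semicircular elements $s$, for which the mixed second derivative in the directions $s$ and $T$ reproduces every moment, up to a small relative error. A step of size $\sigma$ along $s$, combined with a step of size $1/\sigma$ along $T$, then removes most of the defect. The steps balance when $\sigma$ is of order $\varepsilon^{1/2}$.

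As in \cite{hi,ps,davis,mwy}, Popa's theorem brings the free elements into a $\mathrm{II}_1$ factor, and as in \cite{hi,ps}, we finish by iteration. Second derivatives were used earlier, for partitions at order one and without a rate, in \cite[Appendix~A]{davis}.

\subsection*{Organization}
Section~\ref{sec:words} contains estimates for words and semicircular elements. Theorems~\ref{intro:main}, \ref{intro:small}, and~\ref{intro:lower} are proved in Sections~\ref{sec:correction}, \ref{sec:small}, and~\ref{sec:lower}, respectively.

\subsection*{Conventions}
Traces are faithful normal states, and subalgebras are unital von Neumann subalgebras. We write $E_B$ for the trace-preserving conditional expectation onto $B$, and $\omega$ for a nonprincipal ultrafilter on $\mathbb N$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $k,L,d$. For contractions $z_j$ and self-adjoint $h_j$, H\"older's inequality gives
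\begin{equation}\label{eq:taylor}
\Bigl|\frac{d^2}{d\theta^2}\tau(z_0e^{i\theta h_1}z_1\cdots e^{i\theta h_m}z_m)\Bigr|\le m^2\max_j\norm{h_j}_2^2\qquad(\theta\in\mathbb R).
\end{equation}

\section{Words and semicircular elements}\label{sec:words}

We first estimate the conditional expectations of short words. We then introduce semicircular elements commuting with $D$ and approximate them inside the given factor.

In this section and the next, $D\subseteq A_1,\dots,A_k\subseteq M$, each $A_a$ has dimension at most $d$, and its minimal projections have trace at least $\delta$. We write
\[
E=E_D,\qquad\cN=W^*(A_1,\dots,A_k),\qquad\varepsilon=\df_L(\mathbf A;D).
\]

\subsection{Reduced words}
A \emph{word} of length $\abs w=\ell\ge1$ is a product $w=x_1\cdots x_\ell$ of contractions $x_j\in A_{a_j}$, where the letters $x_j$ and their \emph{indices} $a_j$ are part of the data. Its \emph{pattern} is $(a_1,\dots,a_\ell)$. It is \emph{reduced} if $x_j\in A_{a_j}^\circ$ for all $j$ and consecutive indices differ. Contractions in $D$ count as reduced words of length zero. When they multiply a longer word, we absorb them into a neighboring letter.

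A pattern is \emph{cyclic} if $2\le\ell\le L$, consecutive indices differ, and $a_\ell\ne a_1$. A \emph{cyclic word} is a reduced word with a cyclic pattern, so $\varepsilon$ is the supremum of $\abs{\tau(w)}$ over cyclic words.

Two reduced words $v=y_p\cdots y_1$ and $w=x_1\cdots x_q$ with $p+q\ge1$ \emph{match} if $p=q$ and $x_j,y_j$ have the same index for every $j$. In that case put
\[
\Gamma(v,w)=E\bigl(y_p\cdots E(y_2E(y_1x_1)x_2)\cdots x_p\bigr),
\]
and otherwise put $\Gamma(v,w)=0$. This is always a contraction in $D$. The following lemma is an amalgamated form of the comparison in \cite[Lemma~2.1]{davis}.

\begin{lemma}\label{lem:words}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $w$ is reduced and $1\le\abs w\le L$, then $\norm{E(w)}_1\le L\varepsilon$.
\item Let $v,w$ be reduced. Suppose that $1\le\abs v+\abs w\le L$, or that $\abs v+\abs w=L+1$ and the last letter of $v$ and the first letter of $w$ exist and have the same index. Then $\norm{E(vw)-\Gamma(v,w)}_1\lesssim\varepsilon$.
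\item Every word $w$ of length at most $L$ is a linear combination, with coefficients of total absolute value $O(1)$, of reduced words that are shorter than $w$ or have the same pattern as $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), $\norm{E(w)}_1$ is the supremum of $\abs{\tau(wz)}$ over contractions $z\in D$, and $wz$ is reduced. It is therefore enough to show $\abs{\tau(w)}\le\ell\varepsilon$ for reduced $w=x_1\cdots x_\ell$. This is clear if $\ell=1$ or $w$ is cyclic. Otherwise $\ell\ge3$ and
\[
\tau(w)=\tau\bigl((x_\ell x_1-E(x_\ell x_1))x_2\cdots x_{\ell-1}\bigr)+\tau\bigl(E(x_\ell x_1)x_2\cdots x_{\ell-1}\bigr).
\]
The first product is twice a cyclic word, and the second is reduced of length $\ell-2$. Induction gives the bound.

For (ii), write $v=y_p\cdots y_1$ and $w=x_1\cdots x_q$. If $pq=0$ or $y_1,x_1$ have different indices, apply (i) to $vw$. Otherwise split $y_1x_1$ into $y_1x_1-E(y_1x_1)$ and $E(y_1x_1)$. The first part gives twice a reduced word of length $p+q-1\le L$, to which (i) applies. The second gives $\Gamma(v,w)$ if $p=q=1$. In the other cases it gives a pair of reduced words of total length $p+q-2$ with the same value of $\Gamma$, and we use induction.

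For (iii), merge any neighbors with equal indices, write $x_j=E(x_j)+(x_j-E(x_j))$, and expand. Every term containing some $E(x_j)$ is a bounded multiple of a shorter word, so induction applies again.
\end{proof}

\subsection{Semicircular elements over $D$}
Fix matrix units $e^\nu_{jl}$ of $D$, and set
\[
\Lambda(g)=\sum_{\nu,j}\tau(e^\nu_{11})^{-1/2}e^\nu_{j1}\,g\,e^\nu_{1j}.
\]
This map preserves adjoints, takes values in $D'$, and satisfies $\norm{\Lambda(g)}_\infty\le\delta^{-1/2}\norm g_\infty$. In a free product, let $g_1,\dots,g_k$ be a free standard semicircular family that is free from $\cN$. Put $s_a=\Lambda(g_a)$ and $\mathbf s=(s_1,\dots,s_k)$. This is an operator-valued semicircular system in the sense of \cite{shlyakhtenko}. Its moments are given by the following rule.

\medskip
\noindent\emph{Wick rule.} For $z_j\in\cN$, the trace $\tau(z_0s_{b_1}z_1\cdots s_{b_q}z_q)$ is a sum over the noncrossing pairings of $\{1,\dots,q\}$, of which there are at most $2^q$. To evaluate a pairing, repeatedly replace an innermost pair $s_bzs_{b'}$ by $E(z)$ if $b=b'$ and by $0$ otherwise, and then take the trace.
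\medskip

For the $g_a$, with $\tau$ in place of $E$, this is the usual moment formula~\cite[Lecture~14]{ns}. The rule for the $s_a$ follows by expanding $\Lambda$ and summing over the matrix units of one pair at a time, because
\[
\sum_{\nu,j,l}\tau(e^\nu_{11})^{-1}e^\nu_{j1}\,\tau(e^\nu_{1j}ze^\nu_{l1})\,e^\nu_{1l}=E(z).
\]
In particular, $s_a$ is standard semicircular and $\norm{s_a}_\infty=2$.

We use the following case of Popa's theorem.

\begin{fact}[{\cite[Theorems~0.1(b) and~2.1]{popa}}]\label{fact:popa}
Let $M$ be a $\mathrm{II}_1$ factor and let $B\subseteq\mathcal P\subseteq M^\omega$, with $B$ finite dimensional and $\mathcal P$ of separable predual. There is a diffuse abelian subalgebra $\mathcal C\subseteq B'\cap M^\omega$ such that $\tau(c_1z_1\cdots c_mz_m)=0$ whenever $m\ge1$, $c_j\in\mathcal C\cap\ker\tau$, and $z_j\in\mathcal P\cap\ker E_B$. For $B=\C1$, the algebras $\mathcal C$ and $\mathcal P$ are free.
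\end{fact}

Averaging over the unitary group of $B$ shows that $B'\cap M^\omega=(B'\cap M)^\omega$. In the next lemma, it is essential that $N_0$ does not depend on $\eta'$.

\begin{lemma}\label{lem:model}
Given $\delta,\eta>0$ and positive integers $k,n_0,q_0$, there is $N_0$ such that the following holds. Let $M$ be a $\mathrm{II}_1$ factor, or $M_N(\C)$ with $N\ge N_0$. Let $F\subseteq\cN$ consist of at most $n_0$ contractions, and let $\eta'>0$. Then there are self-adjoint $r_1,\dots,r_k\in D'\cap M$ of norm at most $4$ such that
\[
\abs{\tau(zr_b)}\le\eta',\qquad
\abs{\tau(z_1r_{b_1}\cdots z_qr_{b_q})-\tau(z_1s_{b_1}\cdots z_qs_{b_q})}\le\eta
\]
for all $z,z_j\in F$, all $q\le q_0$, and all indices.
\end{lemma}

\begin{proof}
If $M$ is a $\mathrm{II}_1$ factor, then $k$ applications of Fact~\ref{fact:popa} with $B=\C1$ realize $g_1,\dots,g_k$ in $M^\omega$. Represent each $s_a$ by self-adjoint elements of $D'\cap M$ of norm at most $2$. The finitely many required inequalities hold on a set of coordinates belonging to $\omega$.

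Suppose that the matrix assertion fails along a sequence $N\to\infty$. Since $\dim D\le\delta^{-2}$, we may assume that the isomorphism class of $D$ and the size of $F$ are constant, and that the matrix units of $D$ and the elements of $F$ converge jointly in $^*$-moments. Let $G_1,\dots,G_k$ be independent normalized GUE matrices. By Voiculescu's asymptotic freeness theorem~\cite[Theorem~5.4.5]{agz}, each mixed moment of $F$ and the $\Lambda(G_a)$ differs from the corresponding moment of $F$ and the $s_a$ by $o(1)$ in probability. Moreover, $\Lambda(G_a)$ is a direct sum of a bounded number of normalized GUE matrices, with repetitions, each of size at least $\delta N$. Its norm is therefore at most $3$ with probability tending to one~\cite[Theorem~5.5.1]{agz}.

The equations $\tau(z\Lambda(G))=0$, $z\in F$, define a real subspace of codimension at most $2n_0$ in the self-adjoint matrices. Let $G_a'$ be the orthogonal projection of $G_a$ onto it, for the inner product $\operatorname{Tr}(XY)$. The coordinates of $G_a$ in an orthonormal basis are centered with variance $1/N$, so
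\[
\mathbb E\norm{G_a-G_a'}_\infty^2\le\mathbb E\operatorname{Tr}\bigl((G_a-G_a')^2\bigr)\le2n_0/N.
\]
Hence, with probability tending to one, the matrices $r_a=\Lambda(G_a')$ satisfy all the requirements, even with $\eta'=0$. This is a contradiction.
\end{proof}

\section{Second-order correction}\label{sec:correction}

Put $t=\delta^{-L}\varepsilon$. In this notation, Theorem~\ref{intro:main} reads as follows.

\begin{theorem}[Square-root stability]\label{thm:main}
There are $t_0=t_0(k,L,d)>0$ and $N_0=N_0(k,L,d,\delta)$ such that the following holds. If $M$ is a $\mathrm{II}_1$ factor or $M_N(\C)$ with $N\ge N_0$, and $t\le t_0$, then there are unitaries $u_a\in D'\cap M$ with $u_k=1$ and $\norm{u_a-1}_\infty\lesssim\sqrt t$ for which the algebras $u_aA_au_a^*$ are free over $D$ through length $L$.
\end{theorem}

We may assume that $0<t\le1$. We construct the correcting direction in Lemma~\ref{lem:kernel} and show in Proposition~\ref{prop:free} that it reduces the defect in the free product. The theorem is proved at the end of the section.

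\subsection{The correcting direction}
By Auerbach's lemma, $A_a^\circ$ has a basis $\mathcal Y_a$ of contractions whose coordinate functionals have norm one for the operator norm. Define $\widehat y\in A_a^\circ$, for $y\in\mathcal Y_a$, by
\begin{equation}\label{eq:dual}
x=\sum_{y\in\mathcal Y_a}\tau(\widehat yx)\,y\qquad(x\in A_a^\circ).
\end{equation}
For $x\in A_a$ we have $\tau(\widehat yx)=\tau(\widehat y(x-E(x)))$. Thus $\norm{\widehat y}_1\le2$, and so $\norm{\widehat y}_\infty\le2/\delta$. For $z\in D$,
\begin{equation}\label{eq:slide}
\sum_yy\otimes z\widehat y=\sum_yyz\otimes\widehat y,\qquad
\sum_yy\otimes\widehat yz=\sum_yzy\otimes\widehat y.
\end{equation}
Indeed, pairing the second tensor factor with $x\in A_a^\circ$ turns both sides of the first identity into $xz$, and both sides of the second into $zx$.

Let $\mathcal B$ be a self-adjoint orthonormal basis of $D$ containing $1$. The sum $\sum_{\beta\in\mathcal B}\beta\beta^*$ does not depend on the orthonormal basis, so it is invariant under unitary conjugation in $D$. It is therefore central in $D$, and it is at least $1$. Its inverse $\zeta$ is a contraction satisfying
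\begin{equation}\label{eq:zeta}
\sum_{\beta\in\mathcal B}\beta\zeta\beta=1.
\end{equation}
When $D=\C1$, we have $\mathcal B=\{1\}$ and $\zeta=1$.

Let $\mathbf a=(a_1,\dots,a_p)$ be a cyclic pattern, and put $m=\lfloor p/2\rfloor$. For $\mathbf y=(y_1,\dots,y_p)\in\mathcal Y_{a_1}\times\dots\times\mathcal Y_{a_p}$, set
\begin{gather*}
\kappa_{\mathbf y}=(2/\delta)^p\,\tau(y_1\zeta y_2\zeta\cdots\zeta y_p),\\
X_{\mathbf y}=(\delta/2)^m\,\widehat y_m\cdots\widehat y_1,\qquad
Y_{\mathbf y}=(\delta/2)^{p-m}\,\widehat y_p\cdots\widehat y_{m+1}.
\end{gather*}
Then $X_{\mathbf y}$ and $Y_{\mathbf y}$ are reduced words, and $\sum_{\mathbf y}\abs{\kappa_{\mathbf y}}\lesssim t$. For any $k$-tuple $\mathbf r$, define
\begin{equation}\label{eq:T}
T_{\mathbf a}(\mathbf r)=\sum_{\mathbf y}\kappa_{\mathbf y}\,Y_{\mathbf y}\,r_{a_{m+1}}X_{\mathbf y}.
\end{equation}
This element commutes with $D$. Indeed, by \eqref{eq:slide}, left multiplication by $z\in D$ replaces $y_p$ by $y_pz$ in $\kappa_{\mathbf y}$, and right multiplication replaces $y_1$ by $zy_1$. The two resulting traces are equal. We abbreviate $T_{\mathbf a}(\mathbf s)$ to $T_{\mathbf a}$.

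Call a pair $(U,V)$ of words \emph{$a$-admissible} if either $\abs U+\abs V<L$, or $\abs U+\abs V=L$ and the first or last letter of $UV$ has index $a$.

\begin{lemma}\label{lem:kernel}
Let $(U,V)$ be $a_p$-admissible, and let $1\le b\le k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U$ and $V$ are reduced, then
\[
\tau(Us_bVT_{\mathbf a})=\chi\,\tau(UV)+O(t\varepsilon).
\]
Here $\chi=1$ if $b=a_{m+1}$ and $U,V$ have the patterns $(a_1,\dots,a_m)$ and $(a_{m+1},\dots,a_p)$, respectively, and $\chi=0$ otherwise.
\item Whether or not $U$ and $V$ are reduced, $\abs{\tau(Us_bVT_{\mathbf a})}\lesssim\varepsilon$.
\end{enumerate}
Moreover, $\norm{T_{\mathbf a}}_2^2\lesssim t\varepsilon$.
\end{lemma}

\begin{proof}
We prove (i) first. If $b\ne a_{m+1}$, the trace vanishes by the Wick rule. Let $b=a_{m+1}$, fix $\mathbf y$, and write $X=X_{\mathbf y}$ and $Y=Y_{\mathbf y}$. We claim that
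\begin{equation}\label{eq:halves}
\tau(Us_bVYs_bX)=\tau\bigl(E(XU)E(VY)\bigr)=\tau\bigl(\Gamma(X,U)\Gamma(V,Y)\bigr)+O(\varepsilon).
\end{equation}
The first equality is the Wick rule. For the second, we use Lemma~\ref{lem:words}(ii) and the fact that all four elements of $D$ are contractions.

Suppose that $\abs U+m>L$. Then $\abs V<m\le\abs Y$ and $\abs V+\abs Y<p\le L$. Hence $\Gamma(V,Y)=0$ and $\norm{E(VY)}_1\lesssim\varepsilon$, which gives \eqref{eq:halves}.

Suppose instead that $\abs U+m\le L$. We may then replace $E(XU)$ by $\Gamma(X,U)$, and we are done unless $X$ and $U$ match. If they match, then $\abs U=m$, so
\[
\abs V+\abs Y\le\abs V+\abs U+1\le L+1.
\]
If $\abs V+\abs Y=L+1$, then $\abs U+\abs V=L$ and $\abs V\ge1$. The first letter of $U$ has index $a_1\ne a_p$, so by admissibility the last letter of $V$ has index $a_p$. This is also the index of the first letter of $Y$. Thus Lemma~\ref{lem:words}(ii) applies to $V,Y$ in all cases, and \eqref{eq:halves} follows.

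Multiply \eqref{eq:halves} by $\kappa_{\mathbf y}$ and sum. The errors add up to $O(t\varepsilon)$, and the main terms vanish if $\chi=0$. If $\chi=1$, write $U=x_1\cdots x_m$ and $V=x_{m+1}\cdots x_p$. Expanding each expectation as $E(z)=\sum_\beta\tau(z\beta)\beta$ gives
\[
\tau\bigl(\Gamma(X,U)\Gamma(V,Y)\bigr)=(\delta/2)^p\sum_{\beta_1,\dots,\beta_{p-1}\in\mathcal B}\ \prod_{j=1}^p\tau(\widehat y_j\,\beta_{j-1}x_j\beta_j),
\]
where $\beta_0=\beta_p=1$. By \eqref{eq:dual} and \eqref{eq:zeta}, the main terms therefore add up to
\[
\sum_{\beta_1,\dots,\beta_{p-1}}\tau(x_1\,\beta_1\zeta\beta_1\,x_2\cdots x_{p-1}\,\beta_{p-1}\zeta\beta_{p-1}\,x_p)=\tau(UV).
\]
This proves (i).

When $\chi=1$, the word $UV$ is cyclic, so (i) implies (ii) for reduced words. The general case follows from Lemma~\ref{lem:words}(iii), since the pairs of reduced words in the expansion are again admissible. Finally, $(X_{\mathbf y}^*,Y_{\mathbf y}^*)$ is $a_p$-admissible, so (ii) gives
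\[
\norm{T_{\mathbf a}}_2^2=\sum_{\mathbf y}\overline{\kappa_{\mathbf y}}\,\tau(X_{\mathbf y}^*s_{a_{m+1}}Y_{\mathbf y}^*T_{\mathbf a})\lesssim t\varepsilon.\qedhere
\]
\end{proof}

\subsection{Correction in the free product}
For $1\le a\le k$, let
\[
H_a(\mathbf r)=\sum_{p=2}^L\frac1p\sum_{\substack{\mathbf a=(a_1,\dots,a_p)\text{ cyclic}\\a_p=a}}T_{\mathbf a}(\mathbf r),\qquad
R_a(\mathbf r)=\tfrac12\bigl(H_a(\mathbf r)+H_a(\mathbf r)^*\bigr).
\]
For $0<\sigma\le1$ and self-adjoint $r_1,\dots,r_k$ commuting with $D$, define unitaries commuting with $D$ by
\begin{equation}\label{eq:u}
u_a(\mathbf r)=\exp(i\sigma r_a)\exp\bigl(-i\sigma^{-1}R_a(\mathbf r)\bigr).
\end{equation}
Given a word $w$ and a tuple $\mathbf u$ of unitaries, write $w^{\mathbf u}$ for the product in which each letter of index $a$ has been conjugated by $u_a$.

\begin{proposition}\label{prop:free}
There are $K\ge1$ and $0<t_0\le K^{-2}$, depending only on $k,L,d$, such that for $t\le t_0$ and $\sigma=K\sqrt t$, every cyclic word $w$ satisfies
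\[
\abs{\tau(w^{\mathbf u(\mathbf s)})}\le\varepsilon/8.
\]
\end{proposition}

\begin{proof}
Until the last step, $\sigma\in(0,1]$ is arbitrary, and the implied constants do not depend on it. Write $H=(H_a(\mathbf s))_a$ and $R=(R_a(\mathbf s))_a$. Let $w=x_1\cdots x_\ell$ have pattern $(b_1,\dots,b_\ell)$, with subscripts read modulo $\ell$. Put
\[
v_a=e^{i\sigma s_a},\qquad\gamma_j=v_{b_j}^*v_{b_{j+1}},\qquad
W_j=\gamma_jx_{j+1}\gamma_{j+1}\cdots x_{j+\ell-1}\gamma_{j+\ell-1}.
\]
For a $k$-tuple $Z$, define
\[
\Psi_w(Z)=\sum_{j=1}^\ell\tau\bigl(i[Z_{b_j},x_j]W_j\bigr)
=i\sum_{j=1}^\ell\bigl(\tau(x_jW_jZ_{b_j})-\tau(W_jx_jZ_{b_j})\bigr).
\]
We expand to first order in $R$ only. By \eqref{eq:taylor} and the $L^2$ bound in Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:expand}
\tau(w^{\mathbf u(\mathbf s)})=\tau(x_1\gamma_1\cdots x_\ell\gamma_\ell)-\sigma^{-1}\Psi_w(R)+O(\sigma^{-2}t\varepsilon).
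\end{equation}
In the first two terms on the right, we expand the $2\ell$ exponentials in $\gamma_1,\dots,\gamma_\ell$ as power series. The coefficients of the monomials of degree $q$ in $\mathbf s$ have total absolute value at most $(2\ell\sigma)^q/q!$.

\emph{The first term.}
Degree zero gives $\tau(w)$. Consider a pairing of a monomial of degree $q\ge1$. Pairs enclosing no letter of $w$ are replaced by $0$ or $1$. If there are no other pairs, the contribution is $0$ or $\tau(w)$. Otherwise an innermost remaining pair produces $0$ or $E(w')$, where $w'$ is a nonempty segment of $w$. By Lemma~\ref{lem:words}(i), $\norm{E(w')}_1\le L\varepsilon$. The remaining steps apply $E$ or multiply by contractions, so they do not increase the $L^1$-norm. Summing over pairings and over $q$, we obtain
\begin{equation}\label{eq:first}
\tau(x_1\gamma_1\cdots x_\ell\gamma_\ell)=\tau(w)+O(\sigma\varepsilon).
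\end{equation}

\emph{The second term.}
We first compute $\Psi_w(H)$. Since $H$ is linear in $\mathbf s$, the part of $W_j$ of degree zero contributes nothing.

In degree one, a single $\gamma_l$ is replaced by $i\sigma(s_{b_{l+1}}-s_{b_l})$ and the others by $1$. This gives traces $\tau(Us_bVT_{\mathbf a})$ in which $\mathbf a$ ends with $b_j$ and $UV$ is a rotation of $w$ beginning or ending with $x_j$. Hence Lemma~\ref{lem:kernel}(i) applies. In $\tau(x_jW_jH_{b_j})$, the word $U$ begins with the index $b_j=a_p\ne a_1$, so $\chi$ is always zero. In $\tau(W_jx_jH_{b_j})$, exactly one term has $\chi=1$, namely the one with
\[
\mathbf a=(b_{j+1},\dots,b_{j+\ell}),\qquad l=j+\lfloor\ell/2\rfloor,\qquad b=b_{l+1}.
\]
Its main part is $i\sigma\tau(w)/\ell$. Multiplying by $-i$ and summing over $j$, we see that degree one contributes $\sigma\tau(w)+O(\sigma t\varepsilon)$ to $\Psi_w(H)$.

Now take a monomial of degree $q\ge2$ in $x_jW_j$ or $W_jx_j$, followed by a term $Y_{\mathbf y}s_{a_{m+1}}X_{\mathbf y}$ of $T_{\mathbf a}$. A noncrossing pairing joins this last semicircular element to some $s_b$ in the monomial. Every other pair lies in the monomial, entirely to the left or entirely to the right of that $s_b$. Evaluating these other pairs replaces segments of the monomial by contractions in $D$. What remains is $Us_bV$, with words $U,V$ that do not depend on $\mathbf y$. Thus the pairing contributes $\tau(Us_bVT_{\mathbf a})$ after summation over $\mathbf y$. If $\abs U+\abs V=L$, then no letter of $w$ was absorbed, and $UV$ begins or ends with the index $b_j$. So $(U,V)$ is $b_j$-admissible, and the contribution is $O(\varepsilon)$ by Lemma~\ref{lem:kernel}(ii). Since $\sum_{q\ge2}2^{q+1}(2\ell\sigma)^q/q!\lesssim\sigma^2$, we conclude that
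\begin{equation}\label{eq:second}
\Psi_w(H)=\sigma\tau(w)+O(\sigma t\varepsilon+\sigma^2\varepsilon).
\end{equation}

The $j$th summand of $\Psi_w(Z)$ is the trace of $w^{\mathbf v}$ with $x_j$ replaced by $i[Z_{b_j},x_j]$. Since $(i[Z_a,x^*])^*=i[Z_a^*,x]$, it follows that $\Psi_w(H^*)=\overline{\Psi_{w^*}(H)}$. Applying \eqref{eq:second} to both $w$ and $w^*$, we see that it also holds with $R$ in place of $H$.

\emph{Choice of $\sigma$.}
By \eqref{eq:expand}--\eqref{eq:second}, the two copies of $\tau(w)$ cancel, and
\[
\abs{\tau(w^{\mathbf u(\mathbf s)})}\lesssim(\sigma+t+\sigma^{-2}t)\,\varepsilon.
\]
For $\sigma=K\sqrt t$, the factor in parentheses is $K\sqrt t+t+K^{-2}$. Choose $K$ large and then $t_0$ small.
\end{proof}

\subsection{Transfer and iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K$, $t_0$, and $\sigma$ from Proposition~\ref{prop:free}. We first divide the defect by four inside $M$.

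Both exponents in \eqref{eq:u} are linear combinations of terms $zr_bz'$, with coefficients of total absolute value $O(\sigma+t/\sigma)=O(\sqrt t)$. Here $z$ and $z'$ are products of at most $L$ of the contractions $\frac\delta2\widehat y$ and $\frac\delta2\widehat y^{\,*}$. In particular,
\begin{equation}\label{eq:size}
\norm{u_a(\mathbf r)-1}_\infty\lesssim\sqrt t\qquad\text{if }\max_b\norm{r_b}_\infty\le4.
\end{equation}
Let $F$ be the set of products of at most $3L$ of the contractions $y$, $\frac\delta2\widehat y$, and $\frac\delta2\widehat y^{\,*}$, where $y\in\bigcup_a\mathcal Y_a$, including the empty product. Then $\abs F\lesssim1$.

Let $w$ be a cyclic word with letters in the bases $\mathcal Y_a$, and expand $\tau(w^{\mathbf u(\mathbf r)})$ as a power series in $\mathbf r$. Its part of degree $q\ge1$ is a linear combination of moments $\tau(z_1r_{b_1}\cdots z_qr_{b_q})$ with $z_j\in F$. The coefficients do not depend on $\mathbf r$, and their total absolute value is at most $(C_1\sqrt t)^q/q!$, where $C_1=C_1(k,L,d)$. Since $t\le1$, the tuple $\mathbf r$ from Lemma~\ref{lem:model} satisfies
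\[
\abs{\tau(w^{\mathbf u(\mathbf r)})-\tau(w^{\mathbf u(\mathbf s)})}
\le C_1\eta'+t\Bigl(\eta e^{C_1}+2\sum_{q>q_0}\frac{(4C_1)^q}{q!}\Bigr).
\]
Choose $q_0$ and $\eta$ so that the expression in parentheses is at most $\delta^Ld^{-L}/16$. These choices, and hence $N_0$, depend only on $k,L,d,\delta$. Then choose $\eta'$ with $C_1\eta'\le d^{-L}\varepsilon/16$. The difference above is now at most $d^{-L}\varepsilon/8$.

By the choice of the bases, every cyclic word is a combination of at most $d^L$ such words $w$, with coefficients of absolute value at most one. Together with Proposition~\ref{prop:free}, this gives
\[
\df_L\bigl((u_a(\mathbf r)A_au_a(\mathbf r)^*)_a;D\bigr)\le\varepsilon/4.
\]

The conjugated algebras still contain $D$ and have the same parameters $d,\delta$. We may therefore repeat this step, with the same $N_0$, stopping if the defect becomes zero. After $j$ steps the defect is at most $4^{-j}\varepsilon$, so by \eqref{eq:size} the next unitaries are within $O(2^{-j}\sqrt t)$ of $1$. The products converge in norm to unitaries $u_a\in D'\cap M$ with $\norm{u_a-1}_\infty\lesssim\sqrt t$. By continuity, the algebras $u_aA_au_a^*$ have defect zero. Finally, replace each $u_a$ by $u_k^*u_a$.
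\end{proof}

\section{Removing the lower bound on the traces}\label{sec:small}

From now on, $M$ is a $\mathrm{II}_1$ factor and $D=\C1$.

\begin{theorem}[Stability uniform in the traces]\label{thm:small}
There is $\varepsilon_0=\varepsilon_0(k,L,d)>0$ such that the following holds. If $A_1,\dots,A_k\subseteq M$ have dimension at most $d$ and $\varepsilon=\df_L(\mathbf A)\le\varepsilon_0$, then there are unitaries $u_a\in M$ with $u_k=1$ and $\norm{u_a-1}_2\lesssim\varepsilon^{1/(2L+2)}$ for which the algebras $u_aA_au_a^*$ are free through length $L$.
\end{theorem}

The idea of merging small projections and restoring them afterwards is taken from the order-one argument in \cite[Theorem~3.14]{davis}. Here we merge the small summands with an auxiliary projection of controlled trace. The next lemma lets us both introduce that projection and restore the summands.

\begin{lemma}\label{lem:extend}
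Let $B_a\subseteq A_a\subseteq M$ be finite dimensional, and let $\eta>0$. There are unitaries $v_a\in B_a'\cap M$ such that
\[
\df_L\bigl((v_aA_av_a^*)_a\bigr)\le C\df_L(\mathbf B)+\eta,
\]
where $C$ depends only on $k$ and $L$.
\end{lemma}

\begin{proof}
We may enlarge the algebras one at a time, so assume that $A_a=B_a$ for $a\ge2$. Put $\varepsilon'=\df_L(\mathbf B)$. Apply Fact~\ref{fact:popa} to $B_1\subseteq W^*(A_1,\dots,A_k)$, and choose a unitary $v\in\mathcal C$ of trace zero. In a cyclic word for $(vA_1v^*,A_2,\dots,A_k)$, write each letter of index $1$ as
\[
vxv^*=E_{B_1}(x)+v\bigl(x-E_{B_1}(x)\bigr)v^*,
\]
and expand into at most $2^L$ terms. One term is a cyclic word for $\mathbf B$. After a rotation, each of the others has the form
\[
vy_1v^*W_1\cdots vy_mv^*W_m,
\]
where $E_{B_1}(y_j)=0$ and $\norm{y_j}_\infty\le2$. Here $W_j$ is a reduced word for $\mathbf B$, with $1\le\abs{W_j}\le L-1$, whose first and last indices differ from $1$.

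For a contraction $z\in B_1$, the product $W_j(z-\tau(z))$ is twice a cyclic word. Hence Lemma~\ref{lem:words}(i) gives $\abs{\tau(W_jz)}\le(L+2)\varepsilon'$, that is, $\norm{E_{B_1}(W_j)}_1\le(L+2)\varepsilon'$. Replacing the $W_j$ by $W_j-E_{B_1}(W_j)$, one at a time, thus changes the trace by at most $L4^L(L+2)\varepsilon'$. After these replacements, the trace vanishes by Fact~\ref{fact:popa}.

This proves the estimate in $M^\omega$, with $\eta=0$. Represent $v$ by unitaries in $B_1'\cap M$. By finite dimensionality, the corresponding defects converge along $\omega$ to the defect in $M^\omega$, so some coordinate has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume that $\varepsilon>0$, and put $\theta=\varepsilon^{1/(L+1)}$. We take $\varepsilon_0$ so small that $\theta\le1/(2d)$.

\emph{Merging.}
Fix $a$ and matrix units of $A_a$. Let $z_a$ be the sum of the diagonal units of trace less than $\theta$. This projection is central in $A_a$, and $\tau(z_a)\le d\theta$. Some summand of $A_a$ has matrix units $e_{jl}$ with $\tau(e_{11})\ge1/d\ge2\theta$. Choose a projection $f\le e_{11}$ in $M$ of trace $\theta$, and put
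\[
f_a=\sum_je_{j1}fe_{1j}\in A_a'\cap M,\qquad\widetilde A_a=W^*(A_a,f_a).
\]
The algebra $\widetilde A_a$ splits that summand into two, whose minimal projections have trace at least $\theta$. By Lemma~\ref{lem:extend}, after conjugating each $f_a$ by a unitary in $A_a'\cap M$, we may assume that $\df_L(\widetilde{\mathbf A})\lesssim\varepsilon$. The projection $p_a=z_a+f_a$ is central in $\widetilde A_a$, and $\theta\le\tau(p_a)\le2d\theta$. Hence
\[
B_a=\widetilde A_a(1-p_a)\oplus\C p_a\subseteq\widetilde A_a
\]
has dimension at most $2d$, and all its minimal projections have trace at least $\theta$.

\emph{Correction.}
We have $\theta^{-L}\df_L(\mathbf B)\lesssim\theta$. If $\varepsilon_0$ is small enough, Theorem~\ref{thm:main} makes $\df_L(\mathbf B)$ vanish, using unitaries within $O(\sqrt\theta)$ of $1$. Conjugate $A_a$, $\widetilde A_a$, $B_a$, and $p_a$ by these unitaries, and keep the same notation.

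\emph{Restoring the small summands.}
Let $\eta>0$. Lemma~\ref{lem:extend}, applied to $B_a\subseteq\widetilde A_a$, gives unitaries $v_a\in B_a'\cap M$ for which the algebras $v_a\widetilde A_av_a^*$ have defect at most $\eta$. Since $v_a$ commutes with $p_a$ and with $\widetilde A_a(1-p_a)$, we may replace it by $v_ap_a+1-p_a$ without changing its action on $\widetilde A_a$. Then
\[
\norm{v_a-1}_2\le2\tau(p_a)^{1/2}\lesssim\sqrt\theta,\qquad
\df_L\bigl((v_aA_av_a^*)_a\bigr)\le\eta.
\]
Let $\delta>0$ be the least trace of a minimal projection of any $A_a$, and take $\eta=\delta^L\theta$. A second application of Theorem~\ref{thm:main} removes the remaining defect, with unitaries within $O(\sqrt\theta)$ of $1$.

For each $a$, the product $u_a$ of the three unitaries satisfies $\norm{u_a-1}_2\lesssim\sqrt\theta=\varepsilon^{1/(2L+2)}$. Replace $u_a$ by $u_k^*u_a$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

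We prove Theorem~\ref{intro:lower} by means of pairs of projections, for which $n$-independence is a classical truncated moment problem. We then show that the dimensions must be bounded in Theorem~\ref{intro:small}.

Let $0<\alpha\le\beta\le1/2$, and let $\mu$ be a probability measure on $[0,1]$. Give the summands of $M_2(L^\infty(\mu))\oplus\C\oplus\C$ the weights $2\alpha$, $\beta-\alpha$, and $1-\alpha-\beta$, omitting those of weight zero. This algebra is hyperfinite with separable predual, so it embeds in $M$ with its trace. The projections
\begin{equation}\label{eq:pq}
p=\begin{pmatrix}1&0\\0&0\end{pmatrix}\oplus0\oplus0,\qquad
q=\begin{pmatrix}x&\sqrt{x(1-x)}\\\sqrt{x(1-x)}&1-x\end{pmatrix}\oplus1\oplus0
\end{equation}
have traces $\alpha,\beta$, and $\tau((pq)^r)=\alpha\int x^r\,d\mu$ for $r\ge1$. By \cite[Example~3.6.7]{vdn}, free projections correspond to the measure $\mu_0$ given by
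\begin{equation}\label{eq:free}
\alpha\,d\mu_0=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x(1-x)}\,1_{[x_-,x_+]}\,dx,
\end{equation}
where $x_\pm=\bigl(\sqrt{\alpha(1-\beta)}\pm\sqrt{\beta(1-\alpha)}\bigr)^2$.

For any projections of traces $\alpha,\beta$, the moment $\tau\bigl(((p-\alpha)(q-\beta))^r\bigr)$ equals $\tau((pq)^r)$ plus an affine function of the numbers $\tau((pq)^j)$, $1\le j<r$, with coefficients depending only on $\alpha,\beta$. Hence $W^*(p)$ and $W^*(q)$ are $n$-independent exactly when $\tau((pq)^r)=\alpha\int x^r\,d\mu_0$ for $1\le r\le n$.

\begin{proposition}\label{prop:half}
Let $n\ge1$, and let $P,Q$ be nonscalar finite-dimensional tracial von Neumann algebras. There is $c>0$ such that $M$ contains trace-preserving copies $A,B$ of $P,Q$, with $\varepsilon_n(A,B)$ positive and arbitrarily small, all of whose $n$-corrections satisfy $\norm{u-1}_2\ge c\,\varepsilon_n(A,B)^{1/2}$.
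\end{proposition}

\begin{proof}
Choose projections in $P$ and $Q$ with traces $\alpha,\beta\in(0,1/2]$. Interchanging the algebras and replacing $u$ by $u^*$ if necessary, assume that $\alpha\le\beta$.

There is a probability measure $\nu$, with the same first $n$ moments as $\mu_0$, supported on $\{0,1\}\cup Z$ for a set $Z$ of at most $n-1$ points. For $n=1$, use a measure on $\{0,1\}$. For $n=2$, put mass $m_1^2/m_2$ at $m_2/m_1$ and the rest at $0$, where $m_j=\int x^j\,d\mu_0$. For $n\ge3$, use Gaussian quadrature with $n-1$ nodes, which is exact through degree $2n-3\ge n$.

Define $f$ by $f(0)=0$ and $f'(x)=\prod_{z\in Z}(x-z)$. This is a nonconstant real polynomial of degree at most $n$. It attains its maximum over $[0,1]$ at a point $x_0\in\{0,1\}\cup Z$. Since $\mu_0$ has a density, $\Delta:=f(x_0)-\int f\,d\mu_0>0$. For $0<\lambda<1$, let $\mu$ be $(1-\lambda)\nu$ plus an atom of mass $\lambda$ at $x_0$, and define $p,q$ by \eqref{eq:pq}. The defect of $W^*(p),W^*(q)$ is positive and at most a constant times $\lambda$.

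Embed $P$ and $Q$ in $M$ with their traces, sending the chosen projections to $p$ and $q$. By Lemma~\ref{lem:extend}, after conjugating by unitaries that commute with $p$ and $q$, respectively, the images $A\ni p$ and $B\ni q$ satisfy
\[
0<\varepsilon_n(A,B)\le C\lambda,
\]
with $C$ independent of $\lambda$.

Put $\Phi(u)=\tau(f(upu^*q))$. Every $n$-correction $u$ satisfies $\Phi(1)-\Phi(u)=\alpha\lambda\Delta$. On the other hand, for self-adjoint $h\in M$,
\[
\frac d{d\theta}\Big|_{\theta=0}\Phi(e^{i\theta h})=i\tau\bigl(h\,[p,qf'(pq)]\bigr)=0.
\]
Indeed, the commutator vanishes on the scalar summands. On the matrix summand it equals $f'(x)\sqrt{x(1-x)}\,(e_{12}-e_{21})$, which vanishes on the support of $\mu$. Write $u=e^{ih}$ with $h=h^*$ and $\norm h_\infty\le\pi$, so that $\norm h_2\le\frac\pi2\norm{u-1}_2$. By \eqref{eq:taylor}, we get $\alpha\lambda\Delta\le C_f\norm{u-1}_2^2$, where $C_f$ depends only on $f$.
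\end{proof}

\begin{proposition}\label{prop:delta}
Let $0<\delta\le1/2$ and $0<\lambda\le1$. Let $p,q\in M$ be commuting projections of trace $\delta$ with $\tau(pq)=(1+\lambda)\delta^2$. Then $\varepsilon=\varepsilon_1(W^*(p),W^*(q))$ satisfies $0<\varepsilon\le4\lambda\delta^2$, and every $1$-correction satisfies $\norm{u-1}_\infty\ge\frac13\delta^{-1}\varepsilon^{1/2}$.
\end{proposition}

\begin{proof}
We have $\varepsilon=\lambda\delta^2/(1-\delta)^2$. It suffices to show that $\rho=\norm{u-1}_\infty$ satisfies $\rho^2\ge\lambda/2$, and we may assume that $\rho\le1$. Put $e=pq$. Since $\Ree u\ge1-\rho^2/2$,
\[
\delta^2=\norm{qup}_2^2\ge\norm{eue}_2^2\ge\frac{\abs{\tau(eu)}^2}{\tau(e)}\ge(1+\lambda)\delta^2(1-\rho^2).
\]
Hence $\rho^2\ge\lambda/(1+\lambda)\ge\lambda/2$.
\end{proof}

\begin{proposition}\label{prop:uniform}
For each $n\ge1$ there are $c,C>0$ such that, for every $0<\delta\le1/2$, some projections $p,q\in M$ of trace $\delta$ satisfy $0<\varepsilon_n(W^*(p),W^*(q))\le C\delta^{n+1}$, while every $n$-correction satisfies $\norm{u-1}_2\ge c\delta$.
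\end{proposition}

\begin{proof}
For $\alpha=\beta=\delta$, we have $x_-=0$ and $2\delta\le x_+\le4\delta$. So the density in \eqref{eq:free} is at least $1/(2\pi)$ on $(0,\delta]$. Let $\mathsf P_n$ be the $n$th Legendre polynomial, which is bounded by one on $[-1,1]$. Then
\[
\delta\,d\mu=\delta\,d\mu_0+\frac1{2\pi}\mathsf P_n(2x/\delta-1)\,1_{[0,\delta]}\,dx
\]
defines a probability measure $\mu$ on $[0,\min\{1,4\delta\}]$. For the projections \eqref{eq:pq}, the moments $\tau((pq)^r)$ with $r<n$ take their free values. The $n$th exceeds its free value by $\kappa\delta^{n+1}$, where
\[
\kappa=\frac1{2\pi}\int_0^1y^n\mathsf P_n(2y-1)\,dy>0.
\]
Thus the defect equals $\kappa\delta^{n+1}/(1-\delta)^{2n}$.

Let $u$ be an $n$-correction, and put $z=qp$ and $z'=qup$. The function $\phi(z)=\tau((z^*z)^n)=\norm z_{2n}^{2n}$ is convex, so
\begin{align*}
\kappa\delta^{n+1}=\phi(z)-\phi(z')&\le2n\Ree\tau\bigl((z^*z)^{n-1}z^*(z-z')\bigr)\\
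&\le2n\,\tau\bigl((pqp)^{2n-1}\bigr)^{1/2}\norm{u-1}_2\le2n(4\delta)^n\norm{u-1}_2.\qedhere
\end{align*}
\end{proof}

Parts (i), (ii), and (iii) of Theorem~\ref{intro:lower} follow from these three propositions, on letting $\lambda\to0$ in the second and $\delta\to0$ in the third.

\begin{proposition}\label{prop:dimension}
There are finite-dimensional abelian $A,B\subseteq M$, with $\varepsilon_1(A,B)$ arbitrarily small, all of whose $1$-corrections satisfy $\norm{u-1}_2^2\ge1/3$.
\end{proposition}

\begin{proof}
Let $K=2^m\ge4$. Choose commuting partitions $(p_x)$ and $(q_y)$ of $1$, indexed by the nonzero vectors of $\mathbb F_2^m$, with
\[
\tau(p_xq_y)=\frac{1-(-1)^{x\cdot y}}{K(K-1)},
\]
and let $A,B$ be their spans. All these projections have trace $1/(K-1)$. The matrix $((-1)^{x\cdot y})_{x,y}$ is a submatrix of a Hadamard matrix, so its norm is at most $\sqrt K$. Hence $\varepsilon_1(A,B)\le K^{-1/2}$. Since $q_yp_x=0$ when $x\cdot y=0$, every $1$-correction satisfies
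\[
\norm{u-1}_2^2\ge\sum_{x\cdot y=0}\norm{q_yup_x}_2^2=\frac{K/2-1}{K-1}\ge\frac13.\qedhere
\]
\end{proof}

\end{document}
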